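# A short proof of the high order discretization theorem for the nonlinear filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisan and Ortiz-Latorre constructed, for every $m$, a time discretization of the Kallianpur–Striebel functional with error of order $\delta^m$ in the mesh $\delta$. Their proof uses higher order Malliavin calculus, the Stroock–Taylor formula and backward stochastic integrals. We replace these by one lemma, proved with Itô's product rule and Gronwall's inequality. The argument is the same for every $m$. It also gives the rate in every $L^p$, for test functions with one derivative fewer.

## 1. The theorem

### 1.1 The model

Fix $T>0$ and an integer $m\ge1$. Under a probability $\mathbb P$, let
$$X_t=X_0+\int_0^t f(X_s)\,ds+\int_0^t\sigma(X_s)\,dV_s,\qquad Y_t=\int_0^t h(X_s)\,ds+W_t .$$
Here $V$ and $W$ are Brownian motions of dimensions $d_V$ and $d_Y$, and $X_0,V,W$ are independent. Write $C_b^k$ for the bounded functions with bounded continuous derivatives up to order $k$. We make the assumption of [5]:

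**H($m$).** $f\in C_b^{\max(2,2m-1)}$, $\sigma\in C_b^{2m}$, $h\in C_b^{2m+1}$, and $X_0$ has moments of all orders.

Put $V^0_s=Y^0_s=s$, $h_0=-\frac12\sum_{i=1}^{d_Y}h_i^2$, and
$$\xi_t=\sum_{i=0}^{d_Y}\int_0^t h_i(X_s)\,dY^i_s,\qquad Z_t=e^{\xi_t}.$$
Let $d\mathbb Q=Z_T^{-1}d\mathbb P$. By Girsanov's theorem, under $\mathbb Q$ the processes $V$ and $Y$ are Brownian motions on $[0,T]$, and $X_0,V,Y$ are independent. The symbols $\mathbb E$ and $\|\cdot\|_q$ refer to $\mathbb Q$.

Let $(\mathcal Y_s)$ be the augmented filtration of $Y$, and let $\mathcal Y=\mathcal Y_T$. The filter $\pi(\varphi)=\mathbb E_{\mathbb P}[\varphi(X_T)\mid\mathcal Y]$ is given by the Kallianpur–Striebel formula
$$\pi(\varphi)=\rho(\varphi)/\rho(1),\qquad \rho(\varphi)=\mathbb E[\varphi(X_T)Z_T\mid\mathcal Y].$$

### 1.2 The scheme

Let $L^0=\sum_k f_k\partial_k+\frac12\sum_{k,l}(\sigma\sigma^{\mathsf T})_{kl}\partial_k\partial_l$, and let $L^r=\sum_k\sigma_{kr}\partial_k$ for $1\le r\le d_V$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ of length $|\alpha|=l$ in the letters $0,\dots,d_V$, put $L^\alpha=L^{\alpha_1}\cdots L^{\alpha_l}$. Define iterated integrals by
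$$I_\emptyset(\theta)_{a,t}=\theta_t,\qquad I_{(\alpha,r)}(\theta)_{a,t}=\int_a^t I_\alpha(\theta)_{a,s}\,dV^r_s .$$

Take a partition $0=t_0<\dots<t_n=T$, with $\delta_j=t_{j+1}-t_j$ and $\delta=\max_j\delta_j$. For $s\in[t_j,t_{j+1})$, the last interval being taken closed, define
$$H^{i,l}_s=\sum_{|\alpha|<l}L^\alpha h_i(X_{t_j})\,I_\alpha(1)_{t_j,s},\qquad\text{and let}\qquad \xi^{(l)}=\sum_{i=0}^{d_Y}\int_0^T H^{i,l}_s\,dY^i_s .$$
For $m\le2$ put $\bar\xi=\xi^{(m)}$. For $m\ge3$ the higher order terms are tamed:
$$\bar\xi=\xi^{(2)}+\sum_j\Gamma_j(\mu_j),\qquad \mu_j=\sum_{i=0}^{d_Y}\int_{t_j}^{t_{j+1}}\big(H^{i,m}_s-H^{i,2}_s\big)\,dY^i_s,\qquad \Gamma_j(z)=\frac{z}{1+|z/\delta_j|^{\kappa}},$$
where $\kappa\ge2m-1$. For $y\ge0$ we have $y\le1+y^\kappa$ and $y^\kappa/(1+y^\kappa)\le y^{2m-1}$. Hence
$$|\Gamma_j(z)|\le\delta_j,\qquad |z-\Gamma_j(z)|\le\delta_j^{1-2m}|z|^{2m}.\tag{1}$$
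Finally, put
$$\bar Z=e^{\bar\xi},\qquad\bar\rho(\varphi)=\mathbb E[\varphi(X_T)\bar Z\mid\mathcal Y],\qquad\bar\pi(\varphi)=\bar\rho(\varphi)/\bar\rho(1).$$

These are the quantities $Z_T^{\tau,m},\rho_T^{\tau,m},\pi_T^{\tau,m}$ of [5], with two misprinted indices read as in the later account [3]. The arXiv version of [5] takes $\kappa=2m-1$, with the absolute value implicit, and [3] takes $\kappa=2m$. We cover both.

### 1.3 Statement

Fix a growth exponent $N\ge0$. Let $\mathcal C^k$ be the space of $C^k$ functions $g$ with
$$|g|_k:=\max_{|\beta|\le k}\ \sup_x\frac{|\partial^\beta g(x)|}{(1+|x|)^N}<\infty .$$
Let $\Lambda$ be the supremum over $x$ of the operator norm of the matrix $(L^rh_i(x))_{i,r\ge1}$.

**Theorem.** *Assume H($m$) and let $2\le p<\infty$. If $m=1$, let $\delta_0=T$. If $m\ge2$, let $\delta_0>0$ satisfy $p\Lambda\delta_0<\sqrt2$. There is a constant $C$ such that, for every partition with $\delta\le\delta_0$ and every $\varphi\in\mathcal C^m$,*
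$$\|\rho(\varphi)-\bar\rho(\varphi)\|_{L^p(\mathbb Q)}\le C|\varphi|_m\,\delta^m,\tag{2}$$
$$\|\pi(\varphi)-\bar\pi(\varphi)\|_{L^p(\mathbb P)}\le C|\varphi|_m\,\delta^m.\tag{3}$$

### 1.4 Previous results and what is new

The case $m=1$, $p=2$ is due to Picard [9]. Tanaka [11] reproved it by partial Malliavin calculus, for all $p$ and for merely measurable $\varphi$. We claim no improvement on his result when $m=1$. Also for $m=1$, Crisan, Kurtz and Ortiz-Latorre [2] derived an evolution equation for the leading error term.

Crisan and Ortiz-Latorre treated $m=2$ in [4] and general $m$ in [5]. The main theorem of [5] concerns quasi-uniform partitions and test functions with $m+1$ derivatives of polynomial growth. It gives the rate (2) in $L^2(\mathbb Q)$. Under a moment hypothesis on $\bar\pi(\varphi)$, it gives the rate (3) in $L^1(\mathbb P)$. The restatement in [3], which refers to [5] for the proof, already omits the quasi-uniformity and the moment hypothesis.

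The case $p=2$ of our theorem contains these statements. It also covers the explicit threshold $\delta_0=\big(2\sqrt{d_Yd_V}\,\max_{i,r\ge1}\sup|L^rh_i|\big)^{-1}$ of [5], for which $2\Lambda\delta_0\le1$.

I know of no proof for general $m$ other than that of [5]. It linearizes the exponential, and the difficulty is the linear term
$$\mathbb E\big[\varphi(X_T)Z_T\,(\xi_T-\xi^{(m)})\mid\mathcal Y\big].$$
This must be shown to be $O(\delta^m)$, although $\xi_T-\xi^{(m)}$ is only $O(\delta^{m/2})$. For this, [5] uses Malliavin derivatives up to order $m+1$, a Stroock–Taylor expansion, Hölder estimates for its kernels, and estimates for products of backward Itô integrals. A case analysis over the words $\alpha$ follows. The arXiv version writes it out for $m\le2$ and indicates it for larger $m$.

**The new contribution is Lemma 1 below, which replaces all of this.** It introduces seminorms in which integrating against $dV$ over a time step gains a factor $\delta$, rather than $\delta^{1/2}$, at the cost of one derivative of the test function. Applying it $m$ times gives the rate. For $m\ge2$, the range $p>2$ and the weaker condition $\varphi\in\mathcal C^m$ are by-products.

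The linearization and the routine moment bounds follow the plan of [5], and are proved here in full. The proof of Lemma 1 adapts two classical devices. One is the semigroup form of the Zakai equation, which underlies multiple integral expansions of the filter such as [8]. The other is the use of Kolmogorov's backward equation in weak error analysis, as in [10].

## 2. Three standard facts

Constants $C$ may depend on the model, on $T,m,N,\delta_0$, and on the integrability exponents in use. They never depend on the partition, on a subinterval of $[0,T]$, on a test function, or on a generic integrand $\theta$.

We work under $\mathbb Q$, in the augmented filtration $(\mathcal F_s)$ generated by $X_0,V,Y$. Call a process $\theta$ *admissible* if it is progressively measurable and $\sup_s\|\theta_s\|_q<\infty$ for all $q<\infty$. The process $X$ is admissible. So is $Z$, since $\mathbb EZ_s^q\le\exp(q^2T\sup|h|^2/2)$. Products of admissible processes are admissible, and by (A) so are their integrals.

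**(A) Moments.** Let $\theta$ be admissible, let $q\ge2$, and let $B$ be any of the $V^r$ or $Y^i$, including time. Then
$$\Big\|\int_a^t\theta_s\,dB_s\Big\|_q\le C\Big(\int_a^t\|\theta_s\|_q^2\,ds\Big)^{1/2}.$$
This follows from the Burkholder–Davis–Gundy inequality (Cauchy–Schwarz if $B$ is time) and Minkowski's inequality.

**(B) Conditioning** (see [1, Lemma 3.21]). For admissible $\theta$ we have $\mathbb E[\theta_s\mid\mathcal Y]=\mathbb E[\theta_s\mid\mathcal Y_s]$, and we take a progressively measurable version of this process. For $r\ge1$ and $i\ge0$,
$$\mathbb E\Big[\int_a^t\theta_s\,dV^r_s\,\Big|\,\mathcal Y\Big]=0,\qquad \mathbb E\Big[\int_a^t\theta_s\,dY^i_s\,\Big|\,\mathcal Y\Big]=\int_a^t\mathbb E[\theta_s\mid\mathcal Y]\,dY^i_s .$$
For step processes these identities follow from the mutual independence of $\mathcal F_s$, the increments of $V$ after $s$, and the increments of $Y$ after $s$. The general case follows by $L^2$ approximation.

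**(C) The signal semigroup.** Let $X^x$ be the signal started at $x$, and let $P_tg(x)=\mathbb Eg(X^x_t)$. For $1\le k\le m$, $g\in\mathcal C^k$ and $t\le T$,
$$P_tg\in\mathcal C^k,\qquad|P_tg|_k\le C|g|_k.\tag{4}$$
Moreover, with $g_s=P_{t-s}g$,
$$d\big(g_s(X_s)\big)=\sum_{r\ge1}L^rg_s(X_s)\,dV^r_s\qquad(0\le s\le t).\tag{5}$$

These follow from two textbook results, which apply because H($m$) implies $f,\sigma\in C_b^{m+1}$.

* The map $x\mapsto X_t^x$ has a $C^m$ version, and $\sup_{x,\,t\le T}\|\partial_x^\beta X^x_t\|_q<\infty$ for $1\le|\beta|\le m$ and $q<\infty$ [7, §4.6].
* For $g\in\mathcal C^2$, the function $u(t,x)=P_tg(x)$ is $C^{1,2}$ and satisfies $\partial_tu=L^0u$ [6, Ch. 5, §§5–6].

Indeed, $\|X_t^x-x\|_q\le C$, so the first result, the chain rule and Hölder's inequality give
$$\big\|\partial_x^\beta\big(g(X^x_t)\big)\big\|_2\le C|g|_k(1+|x|)^N\qquad(|\beta|\le k).$$
This justifies differentiation under the expectation and gives (4). For $g\in\mathcal C^2$, (5) is Itô's formula combined with the second result. For $g\in\mathcal C^1$, apply it to mollifications $g^\varepsilon$. The functions $P_ug^\varepsilon$ and $\nabla P_ug^\varepsilon$ converge pointwise to $P_ug$ and $\nabla P_ug$, and are bounded by $C|g|_1(1+|x|)^N$. So (5) passes to the limit by the Itô isometry and dominated convergence.

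## 3. The key lemma

For an admissible process $\theta$ on an interval $J\subset[0,T]$, and for $0\le k\le m$, define
$$\rho_s(g;\theta)=\mathbb E\big[g(X_s)Z_s\theta_s\mid\mathcal Y\big],\qquad [\theta]_{k,J}=\sup_{s\in J}\ \sup_{|g|_k\le1}\|\rho_s(g;\theta)\|_p .$$
This is a seminorm in $\theta$, and it is nonincreasing in $k$. By the Jensen and Hölder inequalities,
$$[\theta]_{k,J}\le C\sup_{s\in J}\|\theta_s\|_{2p}<\infty.\tag{6}$$

**Lemma 1.** *Let $\theta$ be admissible on $J=[a,b]$, let $1\le k\le m$, and let $U_t=\int_a^t\theta_s\,dB_s$.*

*(a) If $B=V^r$ with $0\le r\le d_V$, then $[U]_{k,J}\le C\,(b-a)\,[\theta]_{k-1,J}$.*

*(b) If $B=Y^i$ with $0\le i\le d_Y$, then $[U]_{k,J}\le C\,[\theta]_{k,J}$.*

**Proof.** Fix $t\in J$ and $g$ with $|g|_k\le1$. For $s\le t$ put $g_s=P_{t-s}g$ and $M_s=g_s(X_s)Z_s$. By (4) and the Leibniz rule,
$$|g_s|_k+|h_lg_s|_k+|L^rg_s|_{k-1}\le C\qquad(l,r\ge1).\tag{7}$$
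We have $dZ_s=Z_s\sum_{l\ge1}h_l(X_s)\,dY_s^l$, and $V$ and $Y$ have zero covariation. So (5) gives
$$dM_s=Z_s\sum_{r\ge1}L^rg_s(X_s)\,dV^r_s+Z_s\sum_{l\ge1}(h_lg_s)(X_s)\,dY^l_s .$$
Since $U_a=0$ and $g_t=g$, the product rule gives
$$g(X_t)Z_tU_t=\int_a^tU_s\,dM_s+\int_a^tM_s\theta_s\,dB_s+\int_a^t\theta_s\,d\langle M,B\rangle_s .$$
Substitute the formula for $dM$. All the resulting integrands are admissible, so we may condition on $\mathcal Y$ using (B). The integrals against $V^1,\dots,V^{d_V}$ vanish, and we obtain
$$\rho_t(g;U)=\sum_{l\ge1}\int_a^t\rho_s(h_lg_s;U)\,dY^l_s+S,\tag{8}$$
where
$$S=\begin{cases}\displaystyle\int_a^t\rho_s(g_s;\theta)\,ds&\text{if }B_s=s,\\[2mm]
\displaystyle\int_a^t\rho_s(L^rg_s;\theta)\,ds&\text{if }B=V^r,\ r\ge1,\\[2mm]
\displaystyle\int_a^t\rho_s(g_s;\theta)\,dY^i_s+\int_a^t\rho_s(h_ig_s;\theta)\,ds&\text{if }B=Y^i,\ i\ge1.\end{cases}$$

Let $A=(b-a)[\theta]_{k-1,J}$ in case (a), and $A=[\theta]_{k,J}$ in case (b). Then $\|S\|_p\le CA$. This follows from (7), using Minkowski's inequality for the $ds$ integrals and (A) for the $dY^i$ integral.

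The function $\nu(t)=[U]_{k,[a,t]}$ is nondecreasing, and it is bounded by (6). From (8), (A) and (7),
$$\|\rho_t(g;U)\|_p^2\le C\int_a^t\nu(s)^2\,ds+CA^2 .$$
The right side does not depend on $g$ and is nondecreasing in $t$, so it also bounds $\nu(t)^2$. Gronwall's inequality gives $\nu(b)\le CA$. ∎

## 4. Exponential moments

**Lemma 2.** *The following bounds hold uniformly over partitions with $\delta\le\delta_0$.*

*(a) $\|\bar Z\|_q\le C$ for $1\le q<\infty$, provided that $m=1$ or $q\Lambda\delta_0<\sqrt2$.*

*(b) $\|1/\rho(1)\|_q+\|1/\bar\rho(1)\|_q\le C$ for every $q<\infty$.*

**Proof.** Let $l=\min(m,2)$ and $H^i=H^{i,l}$. By (1), $|\bar\xi-\xi^{(l)}|\le T$.

(a) Given $(X_0,V)$, the variable $\xi^{(l)}$ is Gaussian. Therefore
$$\mathbb Ee^{q\xi^{(l)}}=\mathbb E\exp\int_0^T\Big(qH^0_s+\frac{q^2}2\sum_{i\ge1}(H^i_s)^2\Big)ds.\tag{9}$$
If $l=1$, the integrand is bounded and we are done.

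Let $l=2$. For $s\in[t_j,t_{j+1})$, let $v_s$ be the Euclidean norm of $(V^r_s-V^r_{t_j})_{r\ge1}$. Then
$$|H_s^0|\le C(1+v_s),\qquad\Big(\sum_{i\ge1}(H^i_s)^2\Big)^{1/2}\le C+\Lambda v_s.$$
Choose $\lambda$ with $q^2\Lambda^2/2<\lambda<\delta_0^{-2}$. The integrand in (9) is then at most $C+\lambda v_s^2$.

The variable $v_s^2/(s-t_j)$ is chi-squared with $d_V$ degrees of freedom. Jensen's inequality for the probability density $2(s-t_j)/\delta_j^2$ on $[t_j,t_{j+1}]$ gives
$$\mathbb E\exp\Big(\lambda\int_{t_j}^{t_{j+1}}v_s^2\,ds\Big)\le\int_{t_j}^{t_{j+1}}\mathbb E\exp\Big(\frac{\lambda\delta_j^2}2\cdot\frac{v_s^2}{s-t_j}\Big)\frac{2(s-t_j)}{\delta_j^2}\,ds=(1-\lambda\delta_j^2)^{-d_V/2}\le e^{C\delta_j}.$$
The integrals of $v^2$ over different intervals are independent. Hence (9) is at most $e^{CT}$.

(b) By the conditional Jensen inequality, (B), and the independence of $H^i$ and $Y$,
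$$\frac1{\bar\rho(1)}\le\exp\big(T-\mathbb E[\xi^{(l)}\mid\mathcal Y]\big)=\exp\Big(T-\sum_{i=0}^{d_Y}\int_0^T\mathbb E[H^i_s]\,dY^i_s\Big).$$
The integrands are deterministic and bounded by $C$. So the exponent is Gaussian with bounded mean and variance, which proves the bound. For $\rho(1)$, replace $H^i_s$ by $h_i(X_s)$. ∎

## 5. Proof of the theorem

Under H($m$), we have $L^\alpha h_i\in C_b^{2m-2|\alpha|}$ for $|\alpha|\le m$ and $0\le i\le d_Y$. Iterating Itô's formula $m$ times gives the Itô–Taylor remainder
$$R^i_s:=h_i(X_s)-H^{i,m}_s=\sum_{|\alpha|=m}I_\alpha\big(L^\alpha h_i(X)\big)_{t_j,s},\qquad s\in[t_j,t_{j+1}).$$
Put
$$D_t=\sum_{i=0}^{d_Y}\int_0^tR^i_s\,dY^i_s,\qquad G=\xi^{(m)}-\bar\xi .$$
Then $\xi_T-\bar\xi=D_T+G$.

**Step 1: the linear term.** Let $J=[t_j,t_{j+1}]$ and $|\alpha|=m$. Apply Lemma 1(a) $m$ times, and then (6):
$$\big[I_\alpha(L^\alpha h_i(X))_{t_j,\cdot}\big]_{m,J}\le C\delta_j^m\,\big[L^\alpha h_i(X)\big]_{0,J}\le C\delta^m .$$
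The seminorm is a supremum over time, so $[R^i]_{m,[0,T]}\le C\delta^m$. Lemma 1(b) on $[0,T]$ now gives $[D]_{m,[0,T]}\le C\delta^m$. In particular,
$$\big\|\mathbb E[\varphi(X_T)Z_TD_T\mid\mathcal Y]\big\|_p\le C|\varphi|_m\delta^m.\tag{10}$$

**Step 2: the remaining terms.** Let $2\le q<\infty$. If $|\theta|\le C$, iterating (A) gives $\|I_\alpha(\theta)_{t_j,s}\|_q\le C\delta_j^{|\alpha|/2}$ for $s\in[t_j,t_{j+1}]$. Only words of length at least $2$ occur in $\mu_j$, so one more use of (A) gives
$$\|D_T\|_q\le C\delta^{m/2},\qquad\|\mu_j\|_q\le C\delta_j^{3/2}.$$
If $m\le2$, then $G=0$. If $m\ge3$, then $G=\sum_j(\mu_j-\Gamma_j(\mu_j))$, and (1) gives
$$\|G\|_q\le\sum_j\delta_j^{1-2m}\|\mu_j\|_{2mq}^{2m}\le C\sum_j\delta_j^{m+1}\le C\delta^m .$$
Thus, for every $q<\infty$,
$$\|G\|_q+\|(D_T+G)^2\|_q\le C\delta^m.\tag{11}$$

**Step 3: proof of (2).** Taylor's formula gives $|e^x-e^y-e^x(x-y)|\le(e^x+e^y)(x-y)^2$. Taking $x=\xi_T$ and $y=\bar\xi$, we get
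$$|Z_T-\bar Z-Z_TD_T|\le Z_T|G|+(Z_T+\bar Z)(D_T+G)^2 .$$
Fix $p'>p$, with $p'\Lambda\delta_0<\sqrt2$ if $m\ge2$. By Lemma 2(a), $\|Z_T\|_{p'}+\|\bar Z\|_{p'}\le C$. Also $\|\varphi(X_T)\|_q\le C|\varphi|_m$ for all $q<\infty$. Hölder's inequality and (11) therefore give
$$\big\|\varphi(X_T)\,(Z_T-\bar Z-Z_TD_T)\big\|_p\le C|\varphi|_m\delta^m .$$
Conditioning on $\mathcal Y$ does not increase the $L^p$ norm. Together with (10), this proves (2).

**Step 4: proof of (3).** For any random variable $F$ we have $\|F\|_{L^p(\mathbb P)}=\|Z_T^{1/p}F\|_p$. Also
$$\pi(\varphi)-\bar\pi(\varphi)=\frac{\big(\rho(\varphi)-\bar\rho(\varphi)\big)-\pi(\varphi)\big(\rho(1)-\bar\rho(1)\big)}{\bar\rho(1)} .$$
By Lemma 2(b) and the formula $\pi(\varphi)=\rho(\varphi)/\rho(1)$, for all $q<\infty$,
$$\|Z_T^{1/p}/\bar\rho(1)\|_q\le C,\qquad\|\pi(\varphi)\|_q\le C|\varphi|_m .$$
The exponent $p'$ satisfies the hypothesis of the theorem with the same $\delta_0$. So (2) holds in $L^{p'}(\mathbb Q)$, both for $\varphi$ and for the constant function $1$. Hölder's inequality now gives (3). ∎
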